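\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}
\setlist{noitemsep,topsep=2pt}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Vect}{\mathscr V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
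\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{\bf Affine representability of vector bundles\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over any commutative ring, $\aone$-homotopy classes of maps from a smooth affine scheme to the infinite Grassmannian are concordance classes of vector bundles. This extends the representability theorem of Morel and Asok--Hoyois--Wendt to all bases, with no regularity, characteristic or homotopy invariance hypothesis. More generally, we show that every Grassmannian, finite or infinite, is $\aone$-naive over every base.
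\end{abstract}

{\footnotesize\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
The homotopy classification of topological vector bundles consists of two assertions. The first is that homotopy classes of maps to a Grassmannian correspond to concordance classes of bundles. The second is that concordant bundles are isomorphic. For projective modules, the second assertion leads to the Bass--Quillen conjecture, and it is false over singular rings. In $\aone$-homotopy theory the first assertion has so far been deduced from the second. We show here that it holds by itself, for every commutative ring.

Let $S$ be a quasi-compact and quasi-separated scheme, and write $[-,-]_{\aone}$ for morphisms in the Morel--Voevodsky homotopy category of $S$ \cite{MV}, \cite[\S5.1]{AHW}. Let $\Gr_{r,N}$ be the Grassmannian of rank $r$ subbundles of $\cO^N$, and put $\Gr_r=\Gr_{r,\infty}=\colim_N\Gr_{r,N}$. We denote by $\Vect_r(X)$ the set of rank $r$ vector bundles on $X$ up to isomorphism. Two bundles are \emph{concordant}, written $E_0\sim E_1$, if they are the restrictions to $X\times0$ and $X\times1$ of a bundle on $X\times\aone$ (cf.\ \cite[Definition 5.1]{AKW}).

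\begin{thmintro}[See Theorem \ref{thm:bundles}]\label{thmintro:main}
Let $S$ be any quasi-compact and quasi-separated scheme, $X$ an affine scheme smooth over $S$, and $r\geq0$. Then concordance is an equivalence relation on $\Vect_r(X)$, and there is a commutative triangle
\[
\xymatrix{
\Hom(X,\Gr_r)\ar@{->>}[d]\ar[dr] & \\
\Vect_r(X)/{\sim}\ar[r]^-{\cong} & [X,\Gr_r]_{\aone}
}
\]
whose horizontal map is bijective.
\end{thmintro}

One may take $S=X$, so the theorem applies to every affine scheme. It follows from a finer statement, which keeps track of the ambient rank $N$ and of higher homotopies.

\begin{thmintro}[See Theorem \ref{thm:naive}]\label{thmintro:naive}
Let $S$ and $X$ be as above, and let $r\leq N\leq\infty$. The simplicial set $\Gr_{r,N}(X\times\Delta^\bullet)$ is a Kan complex, and it is weakly equivalent to the space of maps from $X$ to $\Gr_{r,N}$ in $\aone$-homotopy theory over $S$.
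\end{thmintro}

In the terminology of \cite[Definition 2.1.1]{AHW2}, Grassmannians are thus $\aone$-naive over every base. This is not formal: there are smooth projective complex varieties that are not $\aone$-naive \cite[\S4.1]{BHS}.

A bijection $\Vect_r(X)\cong[X,\Gr_r]_{\aone}$ was first obtained by F.~Morel, over a perfect field and for $r\neq2$ \cite[Theorem 8.1]{Morel}, and M.~Schlichting simplified the argument \cite{Schlichting}. A.~Asok, M.~Hoyois and M.~Wendt established it whenever the Bass--Quillen conjecture holds for \emph{all} smooth affine $S$-schemes \cite[Theorem 5.2.3]{AHW}. By work of Lindel and Popescu, this covers bases that are ind-smooth over a Dedekind ring with perfect residue fields. N.~Guo and F.~Liu later verified the same hypothesis over Pr\"ufer rings \cite{GuoLiu}. The results on homogeneous spaces in \cite{AHW2,GuoLiu} rest on homotopy invariance in the same way. Over a general base, the singular construction on $\Gr_r$ is known to agree on affine schemes with that on the stack of vector bundles \cite[\S4]{HJNTY}, but this does not say whether either satisfies descent.

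Under the hypothesis of \cite{AHW}, concordant bundles are isomorphic, and Theorem \ref{thmintro:main} specializes to the main theorem of that paper. In general, the passage to concordance classes is forced by the homotopy invariance of $[-,\Gr_r]_{\aone}$. Theorem \ref{thmintro:main} also determines exactly when the original bijection holds: the map $\Vect_r(X)\to[X,\Gr_r]_{\aone}$ is always surjective, and its injectivity is a condition on bundles over the single scheme $X\times\aone$ (Corollary \ref{cor:criterion}). We prove no new case of the Bass--Quillen conjecture itself.

By the descent theorem of \cite{AHW}, what has to be proved is affine Nisnevich excision for the singular construction on a Grassmannian. Consider a Nisnevich square with open part $U\subset X$, \'etale part $V\to X$, and $W=U\times_XV$. We must glue maps on $U$ and $V$ that agree on $W$ only up to a homotopy. For a Zariski square, Quillen's substitution $t\mapsto g^mt$ extends the homotopy from $W$ to $U$. In general $W\to U$ has several sheets, and we proceed in two steps.

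First, we form a \emph{trace} of the homotopy over the sheets. The result is a map to the Grassmannian which is defined only on an open subset $\Omega$ of an affine space over $U$. Second, we show that this map is null-homotopic. It admits an explicit rational null-homotopy, parametrized by a punctured line. Theorem \ref{thm:removal} shows that the punctures cause no harm, provided that the tautological bundles are trivial near them over each residue field of $U$. The passage from residue fields to the singular scheme $U$ is made by a Zariski version of the Morel--Voevodsky gluing theorem, applied to a space of lattices.

\subsubsection*{Overview of sections}
Section \ref{s:homotopies} contains elementary facts about homotopies in a Grassmannian. Section \ref{s:excision} reduces excision to a geometric problem and settles the Zariski case. Section \ref{s:lattices} proves Theorem \ref{thm:removal}. Section \ref{s:representability} constructs the trace and deduces the main results.

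\subsubsection*{Preliminaries/Notation}
Rings are commutative, and they are Noetherian until Subsection \ref{ss:nisnevich}. We write $Z(I)$ for the zero scheme of an ideal $I$. Let $\Aff$ be the category of affine schemes of finite type over $\Z$, and $\Aff_T$ the category of objects over $T\in\Aff$. A scheme is identified with the presheaf it represents. Presheaves are evaluated on rings that are not finitely generated by taking filtered colimits; all the functors that we define explicitly commute with such colimits.

For simplicial presheaves we use the terminology of \cite[\S3]{AHW}. In particular, $\Map$ is the derived mapping space for the objectwise weak equivalences, and $R_{\Zar}$ is Zariski fibrant replacement. Factorizations of maps of simplicial presheaves are understood in the corresponding homotopy category. We put $\Delta^k_R=\Spec R[t_0,\dots,t_k]/(\sum t_i-1)$ and $\partial\Delta^k_R=Z(t_0\cdots t_k)$. The singular construction $\Sing\cF(T)=\operatorname{diag}\cF(\Delta^\bullet_T)$ is the $\aone$-localization of $\cF$.

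A set-valued functor $\cF$ has \emph{closed gluing} if $\cF(0)=*$ and
\[
\cF(R/(I\cap J))=\cF(R/I)\times_{\cF(R/(I+J))}\cF(R/J)
\]
for all ideals $I,J\subset R$. In that case, a map from a horn or from $\partial\Delta^k$ to $\Sing\cF(R)$ is the same as a section of $\cF$ over the corresponding union of faces of $\Delta^k_R$. This follows by induction on the number of faces; cf.\ \cite[Lemma A.2.6]{EHKSY}.

Until Subsection \ref{ss:main}, we fix $0<r<N<\infty$ and put
\[
Y=\Gr_{r,N}\ \text{ over }\Z,\qquad \cY=\Sing Y.
\]
Thus $Y(R)$ is the set of rank $r$ direct summands of $R^N$, and $Y$ has closed gluing by Milnor patching. If $R^N=P\oplus P'$ with $P\in Y(R)$ and $\eta\in\Hom(P,P')$, let $e_\eta$ be the automorphism $(y,y')\mapsto(y,y'+\eta y)$ of $R^N$. The map $\eta\mapsto e_\eta P$ identifies the vector bundle $\Hom(P,P')$ with an open neighborhood of the section $P$ of $Y_R$, which we call a \emph{chart} at $P$.

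\section{Homotopies in a Grassmannian}\label{s:homotopies}
In this section we show that a homotopy in $Y$ extends across a hypersurface once its parameters are rescaled. The idea is that of Quillen's patching theorem \cite{Quillen}. We deduce that $\cY$ takes values in Kan complexes, which will allow us to avoid chains of homotopies.

\subsection{Rescaling}
\begin{defn}
Let $J\subset R$ be an ideal, $b\in Y(R)$, and $\Omega\subset\A^n_R$ an open subscheme. A morphism $\alpha\colon\Omega\to Y$ is \emph{anchored at $b$ relative to $J$} if $\Omega$ contains the zero section and $\A^n_{R/J}$, and $\alpha$ agrees with the pullback of $b$ on both.
\end{defn}

Let $z=(z_1,\dots,z_n)$ be the coordinates. Since $Y$ is separated, it is equivalent to ask that $\alpha$ be defined and equal to $b$ on $Z(\mathfrak j)$, where $\mathfrak j=J[z]\cap(z)=J\cdot(z)$.

\begin{lem}\label{lem:rescale}
Let $J\subset R$ be an ideal, $f\in R$ and $b\in Y(R)$. Let $\Omega\subset\A^n_{R_f}$ be open, and let $\alpha\colon\Omega\to Y$ be anchored at $b_f$ relative to $J_f$. For $m\gg0$, the subset
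\[
\{z\in\A^n_{R_f}: f^mz\in\Omega\}\cup\A^n_{R/f}
\]
is open in $\A^n_R$, and $z\mapsto\alpha(f^mz)$ extends to a morphism on it that is anchored at $b$ relative to $J$.
\end{lem}

\begin{proof}
Write $b=P$ and choose a complement $P'$. The locus where $\alpha$ is defined and lands in the chart at $P$ is an open neighborhood of $Z(\mathfrak j_f)$. It therefore contains $\{h\neq0\}$ for some $h\in1+\mathfrak j_f$. After replacing $h$ by a power, we have $\alpha=e_{\eta/h}P$ there, with $\eta\in\mathfrak j\cdot\Hom(P,P')_f[z]$. Neither $h-1$ nor $\eta$ has a constant term. Hence, for $m\gg0$, the polynomials $h(f^mz)$ and $\eta(f^mz)$ are the images of elements
\[
\tilde h\in1+f\mathfrak j,\qquad\tilde\eta\in\mathfrak j\cdot\Hom(P,P')[z].
\]
The open set $\{\tilde h\neq0\}$ contains $\A^n_{R/f}$. On $\{f\tilde h\neq0\}$, the morphism $\alpha(f^mz)$ is defined and equal to $e_{\tilde\eta/\tilde h}P$. These two morphisms glue to the required one.
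\end{proof}

\subsection{The Kan condition}
\begin{lem}\label{lem:hep}
Let $I\subset R$ be an ideal. If $Y(R[t])\to Y(R[t]/I[t])$ is surjective, then so is $Y(R[t])\to Y(R[t]/tI[t])$.
\end{lem}

\begin{proof}
By closed gluing and the hypothesis, we are given $a\in Y(R)$ and $H\in Y(R[t])$ with $H(0)\equiv a$ modulo $I$. We need $H'\in Y(R[t])$ with $H'(0)=a$ and $H'\equiv H$ modulo $I$. Using a chart at $H(0)$, we find $g\in1+I$ such that $a=e_\eta H(0)$ over $R_g$, with $\eta\equiv0$ modulo $I$. By Lemma \ref{lem:rescale} with $J=R$, the homotopy $e_\eta H(g^mt)$ extends to some $H'\in Y(R[t])$ with $H'(0)=a$. Its reduction modulo $I$ is that of $H$.
\end{proof}

\begin{prop}\label{prop:kan}
Let $T=\Spec R$.
\begin{enumerate}[label=(\roman*)]
\item The simplicial set $\cY(T)$ is a Kan complex.
\item Evaluation at $0$ and $1$ is a Kan fibration $\cY(\aone_T)\to\cY(T)\times\cY(T)$.
\end{enumerate}
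\end{prop}

\begin{proof}
For (i), we must extend morphisms to $Y$ from $Z(t_1\cdots t_k)$ to $\A^k_R$, for $k\geq1$. For (ii), we must extend them from $Z(t_1\cdots t_k\,\tau(1-\tau))$ to $\A^{k+1}_R$. In either case Lemma \ref{lem:hep} derives the assertion for $(k,R)$ from the assertion for $(k-1,R[t_k])$. So we may assume $k=1$, and then (i) is clear.

For (ii), the morphism
\[
\A^2_R\longrightarrow\Delta^3_R,\qquad(t,\tau)\longmapsto\bigl(t(1-\tau),\,(1-t)(1-\tau),\,(1-t)\tau,\,t\tau\bigr)
\]
maps the lines $\tau=0$, $t=0$ and $\tau=1$ isomorphically onto the edges $01$, $12$ and $23$. By (i), a map to $Y$ given on these three edges extends to $\Delta^3_R$. We pull such an extension back to $\A^2_R$.
\end{proof}

\section{A criterion for excision}\label{s:excision}
This section reduces excision for $\cY$ to the problem of spreading out a homotopy from $W$ to an open subset of an affine space over $U$. The main result is Proposition \ref{prop:spreading}, and Zariski descent for $\cY$ is a first consequence. Throughout, $Q$ denotes an \emph{affine Nisnevich square} in $\Aff$, that is, a square
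\[
\xymatrix{
W=\Spec B_f\ar[r]\ar[d] & V=\Spec B\ar[d]\\
U=\Spec A_f\ar[r] & X=\Spec A
}
\]
in which $f\in A$, the algebra $B$ is \'etale over $A$, and $A/f\to B/f$ is an isomorphism.

\subsection{Gluing data}
Let $K_Q$ be the homotopy colimit of the diagram of presheaves
\[
U\longleftarrow W\overset{0}\longrightarrow\aone_W\overset{1}\longleftarrow W\longrightarrow V.
\]
For a closed subscheme $X_0=Z(J)$ of $X$, let $K_{Q,X_0}$ be the homotopy pushout of the diagram $K_Q\leftarrow K_Q\times_XX_0\to X_0$. Both are simplicial presheaves over $X$.

\begin{defn}
A \emph{gluing datum} for $(Q,X_0)$ is a map $K_{Q,X_0}\to Y$. Explicitly, it consists of
\[
a\in Y(U),\quad b\in Y(V),\quad c\in Y(X_0),\quad H\in Y(\aone_W),
\]
such that $H(0)=a|_W$, $H(1)=b|_W$, and each of $a$, $b$, $H$ restricts over $X_0$ to the pullback of $c$. The datum is \emph{effective} if the composite $K_{Q,X_0}\to Y\to\cY$ factors through $X$.
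\end{defn}

\begin{lem}\label{lem:effective}
Suppose that, for every $k\geq0$, all gluing data for $(Q\times\Delta^k,\partial\Delta^k_X)$ are effective. Then $\cY(Q)$ is homotopy Cartesian.
\end{lem}

\begin{proof}
For a simplicial presheaf $\cF$ on $\Aff_X$, put $\cF^Q(T)=\Map(K_Q\times_XT,\cF)$. Since $\cY$ is $\aone$-invariant, we must show that $\cY(X)\to\cY^Q(X)$ is a weak equivalence. The simplicial set $\Sing(Y^Q)(X)$ is the pullback of
\[
\cY(U)\times\cY(V)\longrightarrow\cY(W)\times\cY(W)\longleftarrow\cY(\aone_W),
\]
and $\cY^Q(X)$ is the homotopy pullback of the same diagram. The same holds over any $T\in\Aff_X$. By Proposition \ref{prop:kan}, $\Sing(Y^Q)$ takes values in Kan complexes and $\Sing(Y^Q)\to\cY^Q$ is a weak equivalence. Thus $\cY\to\cY^Q$ is the $\aone$-localization of $Y\to Y^Q$.

It now suffices to find a diagonal filler, up to coherent homotopy, in every commutative square as on the left below.
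\[
\xymatrix{
\partial\Delta^k\ar[r]\ar[d] & \Sing Y(X)\ar[d] & & \partial\Delta^k_X\ar[r]\ar[d] & Y\ar[r]\ar[d] & \cY\ar[d]\\
\Delta^k\ar[r] & \Sing(Y^Q)(X) & & \Delta^k_X\ar[r] & Y^Q\ar[r] & \cY^Q
}
\]
By closed gluing, such a square comes from a square of presheaves as in the middle, which is a gluing datum for $(Q\times\Delta^k,\partial\Delta^k_X)$. By adjunction, effectivity of this datum says that the outer rectangle on the right has a filler. Applying $\Sing(-)(X)$ gives a filler on the left.
\end{proof}

\subsection{Spreadings and Zariski descent}
\begin{defn}
Let $(a,b,c,H)$ be a gluing datum for $(Q,Z(J))$. A \emph{spreading} of it consists of an open subscheme $\Omega\subset\A^n_U$, a morphism $\alpha\colon\Omega\to Y$ anchored at $a$ relative to $J_f$, and a $U$-morphism $\gamma\colon\aone_W\to\Omega$ such that $\gamma(0)=0$ and $\alpha\circ\gamma=H$.
\end{defn}

\begin{prop}\label{prop:spreading}
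A gluing datum with a spreading $(\Omega,\alpha,\gamma)$ is effective in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\Omega=\A^n_U$;
\item $\cY$ is Zariski-local, and $\alpha\colon\Omega\to\cY$ factors through $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s$ be the coordinate on $\A^n_U$, and put $\sigma=\gamma(1)\in B_f^n$. Over $W$, the morphism $z\mapsto\alpha(\sigma+z)$ is anchored at $b|_W$ relative to $JB_f$. By Lemma \ref{lem:rescale}, $z\mapsto\alpha(\sigma+f^mz)$ extends, for some $m$, to a morphism $\alpha'\colon\Omega'\to Y$ anchored at $b$ relative to $JB$. Here $\Omega'\subset\A^n_V$ is the open set described in that lemma.

Since $B=A+f^jB$ for all $j$, we can write $\sigma=\sigma_0+f^m\beta$ with $\sigma_0\in A_f^n$ and $\beta\in B^n$. Let $\EE$ be the affine space $\A^n_X$ with coordinate $y$. We identify $\EE_U$ with $\A^n_U$, and $\EE_V$ with $\A^n_V$, by
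\[
s=\sigma_0+f^my,\qquad z=y-\beta.
\]
Over $W$ we then have $s=\sigma+f^mz$, so $(\Omega,\alpha)$ and $(\Omega',\alpha')$ agree there. They glue to an open subscheme $\tilde\Omega\subset\EE$ and a morphism $\tilde\alpha\colon\tilde\Omega\to Y$. The scheme $\tilde\Omega$ contains $\EE_{Z(f)}$ and $\EE_{X_0}$, where $X_0=Z(J)$. On $\EE_{X_0}$ the morphism $\tilde\alpha$ is the pullback of $c$, as one checks over $U$ and over $V$.

The section $s=0$ over $U$, the morphism $\gamma$, and the section $z=0$ over $V$ define a map $K_Q\to\tilde\Omega$ over $X$. The gluing datum is the composite
\[
K_{Q,X_0}\longrightarrow\tilde\Omega\sqcup^h_{\EE_{X_0}}X_0\xrightarrow{(\tilde\alpha,c)}Y.
\]
The map from $\tilde\Omega$ to the middle term is an $\aone$-equivalence. It therefore suffices to show that $\tilde\alpha\colon\tilde\Omega\to\cY$ factors through $X$, or equivalently that it extends to $\EE$.

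In case (i) we have $\tilde\Omega=\EE$. In case (ii), $\alpha\colon\Omega\to\cY$ extends to $\EE_U$. Since $\EE=\tilde\Omega\cup\EE_U$ and $\tilde\Omega\cap\EE_U=\Omega$, Zariski descent provides the extension to $\EE$.
\end{proof}

\begin{cor}\label{cor:zariski}
The simplicial presheaf $\cY$ on $\Aff$ is Zariski-local.
\end{cor}

\begin{proof}
By \cite[Proposition 2.1.3 and Theorem 3.2.5]{AHW}, whose proofs do not use smoothness, it suffices to show that $\cY(Q)$ is homotopy Cartesian when $B=A_g$ with $(f,g)=A$. For a gluing datum on such a square, Lemma \ref{lem:rescale} extends $H(g^mz)$ to a morphism $\alpha\colon\aone_U\to Y$ anchored at $a$. With $\gamma(t)=g^{-m}t$, this is a spreading as in Proposition \ref{prop:spreading}(i). The same applies to $Q\times\Delta^k$, and we conclude by Lemma \ref{lem:effective}.
\end{proof}

\section{Lattices and rational homotopies}\label{s:lattices}
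The goal of this section is Theorem \ref{thm:removal}, which will provide the factorization required in Proposition \ref{prop:spreading}(ii). We begin with a criterion for a quotient of presheaves to be contractible. It is modeled on the gluing theorem \cite[\S3, Theorem 2.21]{MV}, as presented in \cite{Hoyois}; see \cite{ADO,DMO} for related fiberwise criteria in the Nisnevich topology. We need a Zariski version, since Nisnevich descent for $\cY$ is not yet available. We then verify its hypothesis for spaces of lattices, which are twisted forms of the Beilinson--Drinfeld Grassmannian.

\subsection{A fiberwise criterion}
Let $T\in\Aff$. A simplicial presheaf on $\Aff_T$ is called \emph{local} if it is Zariski-local and $\aone$-invariant. A \emph{local equivalence} is a map that $\Map(-,\cF)$ takes to a weak equivalence for every local $\cF$. A simplicial presheaf is \emph{contractible} if its map to the final object is a local equivalence. We use three formal facts.
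\begin{enumerate}[label=(E\arabic*)]
\item Local equivalences are stable under homotopy colimits. They include $\aone$-homotopy equivalences. They also include the maps that are weak equivalences on all Zariski stalks, because our schemes are Noetherian of finite dimension \cite{BG}.
\item For $T'\in\Aff_T$, a local equivalence on $\Aff_{T'}$ remains one when viewed as a map of presheaves on $\Aff_T$ over $T'$, since restriction preserves local objects. Consequently, a map of presheaves of sets $\cF\to\cG$ is a local equivalence if its fiber over every $T'\to\cG$ is contractible on $\Aff_{T'}$. To see this, write $\cG$ as a homotopy colimit of representable presheaves.
\item Let $i\colon T_0\to T$ be a closed immersion, and put $i_*\cF(T')=\cF(T'\times_TT_0)$. If $\cF$ is contractible on $\Aff_{T_0}$ and $\cF(\emptyset)\simeq*$, then $i_*\cF$ is contractible.
\end{enumerate}
For (E3), note that $L\cF=\operatorname{hocolim}_j(R_{\Zar}\Sing)^j\cF$ is local, hence objectwise contractible. The functor $i_*$ commutes with $\Sing$ and with filtered homotopy colimits. If $\cG(\emptyset)\simeq*$, it takes $\cG\to R_{\Zar}\cG$ to a stalkwise equivalence, because each stalk of $i_*\cG$ is either a stalk of $\cG$ or $\cG(\emptyset)$. Hence $i_*\cF\to i_*L\cF\simeq*$ is a local equivalence.

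\begin{defn}
A presheaf of sets $\cS$ on $\Aff_T$ has \emph{contractible germs} if $\cS(\emptyset)=*$ and the following holds. For every $\Spec R\in\Aff_T$, every ideal $I\subset R$ and every $\xi\in\cS(R/I)$, the presheaf
\[
\cS_\xi\colon R'\longmapsto\{\zeta\in\cS(R'_{1+IR'}):\zeta=\xi\text{ in }\cS(R'/IR')\}
\]
is contractible on $\Aff_{\Spec R}$.
\end{defn}

\begin{prop}\label{prop:fiberwise}
Let $\cS_0\subset\cS$ be presheaves of sets on $\Aff_T$, both with contractible germs. Suppose that every integral closed subscheme of $T$ has a nonempty affine open subscheme over which the inclusion $\cS_0\subset\cS$ is an $\aone$-homotopy equivalence. Then $\cQ=\cS\sqcup_{\cS_0}*$ is contractible.
\end{prop}

\begin{proof}
For an ideal $I\subset\cO(T)$, let $i\colon Z(I)\to T$ be the inclusion, and write $\cF^I(R)=\cF(R_{1+IR})$. By (E2), the maps $\cS^I\to i_*(\cS|_{Z(I)})$ and $\cS_0^I\to i_*(\cS_0|_{Z(I)})$ are local equivalences. As $\cQ$ is a homotopy pushout, the same holds for $\cQ$. By (E3),
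\begin{equation}\label{eq:germs}
\text{if $\cQ|_{Z(I)}$ is contractible, then so is $\cQ^I$.}
\end{equation}

By Noetherian induction, we may assume that $T\neq\emptyset$ and that $\cQ|_{Z(I)}$ is contractible for all $I\neq0$. If $T$ is not reduced, we take for $I$ the nilradical, for which $\cQ^I=\cQ$. If $T$ is reduced, there is a nonempty affine open $T_1\subset T$ over which $\cQ$ is contractible. Let $I$ be the ideal of its reduced complement. The map
\[
\cQ\sqcup^h_{\cQ\times T_1}T_1\longrightarrow\cQ^I
\]
is a stalkwise equivalence. Indeed, at a point over $T_1$ both stalks are trivial, and at any other point both are the stalk of $\cQ$. The source is locally equivalent to $\cQ$, since $\cQ\times T_1\to T_1$ is a local equivalence by (E2). We conclude by \eqref{eq:germs}.
\end{proof}

\subsection{Lattices on a punctured line}\label{ss:lattices}
Fix $U=\Spec R\in\Aff$ and a monic polynomial $p\in R[u]$ of degree $d\geq1$ with $p(0)\in R^\times$. For an $R$-algebra $B$, put
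\[
\cA_B=B[u,1/p],\qquad C_B=\Spec\cA_B\subset\PP^1_B,\qquad v=p+1/p.
\]
The ring $\cA_B$ is free of rank $2d$ over the polynomial ring $B[v]$. By a \emph{monic} we will mean a monic polynomial in $v$. Let $\cK_B$ be the localization of $\cA_B$ at all monics. Both $\cA_B$ and $\cK_B$ are flat over $B$, and their formation commutes with quotients and filtered colimits of $B$. The zero scheme of a monic is finite over $B$, hence closed in $\PP^1_B$.

\begin{defn}
Let $M$ be a finitely generated projective $\cK_B$-module. A \emph{lattice} in $M$ is a finitely generated projective $\cA_B$-submodule $E\subset M$ with $E\otimes_{\cA_B}\cK_B=M$. We call $M$ \emph{admissible} if it has constant positive rank and its class lies in the image of $K_0(\cA_B)\to K_0(\cK_B)$.
\end{defn}

Monics are nonzerodivisors on projective $\cA_B$-modules, so lattices can be pulled back along any homomorphism $B\to B'$. The resulting functor commutes with filtered colimits, and it has closed gluing by Milnor patching.

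\begin{lem}\label{lem:exist}
If $B$ is local, then every admissible $\cK_B$-module has a lattice.
\end{lem}

\begin{proof}
If $M$ is admissible, then $M\oplus\cK_B^j$ has a lattice for some $j$. By induction, it suffices to show that a module $M$ of constant positive rank has a lattice if $M\oplus\cK_B$ has a lattice $E$. Let $\lambda\colon M\oplus\cK_B\to\cK_B$ be the projection, multiplied by a monic so that $\lambda(E)\subset\cA_B$. Choose $e_1\in E$ such that $q_0=\lambda(e_1)$ is a monic.

Let $\kappa$ be the residue field of $B$. The module $\bar E=E\otimes_B\kappa$ is free of rank at least $2$ over the principal ideal domain $\cA_\kappa$, and $\bar e_1\neq0$. Choose $e_2\in E$ lifting a basis vector with $\bar e_1\wedge\bar e_2\neq0$. Choose a monic $q$ of positive degree whose reduction vanishes at the finitely many zeros of $\bar e_1\wedge\bar e_2$. Then, for $j\geq1$, the element $e=q^je_1+e_2$ has no zero on $C_\kappa$.

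For $j\gg0$, the norm of $\lambda(e)=q^jq_0+\lambda(e_2)$ from $\cA_B$ to $B[v]$ is a monic. Hence $\lambda(e)$ is a unit in $\cK_B$, and the zero scheme of $e$ is finite over $B$. Its closed fiber is empty, so it is empty. Thus $E/\cA_Be$ is projective, and its localization is isomorphic to $\ker\lambda=M$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\fa\subset I$ be ideals contained in the Jacobson radical of $B$. Let $E$ be a lattice in $M$, and $F$ a lattice in $M/\fa M$. Suppose that $B$ is local, or that $E$ and $F$ agree over $B/I$. Then $F$ lifts to a lattice in $M$.
\end{lem}

\begin{proof}
Choose a monic $q\in B[v]$ with $qF\subset E/\fa E$, and let $\bar L$ be the cokernel of this inclusion. It is killed by a monic, so it is finite over $B/\fa$. An inclusion of lattices remains injective after any base change, so $\bar L$ is flat, hence projective, over $B/\fa$. If $B$ is local, then $\bar L$ is free. In the other case, $\bar L$ is isomorphic to $(E/qE)\otimes_BB/\fa$, because these projective modules are isomorphic modulo $I$. In both cases $\bar L=L/\fa L$ for a finitely generated projective $B$-module $L$.

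Lift the endomorphism $u$ of $\bar L$ to $L$. By Nakayama's lemma $p(u)$ is invertible on $L$, so $L$ is an $\cA_B$-module. It is killed by the characteristic polynomial of $v$, and it has the projective resolution
\[
0\longrightarrow L\otimes_B\cA_B\xrightarrow{1\otimes u-u\otimes1}L\otimes_B\cA_B\longrightarrow L\longrightarrow0.
\]
Since $E$ is projective, $E\to\bar L$ lifts to an $\cA_B$-linear map $E\to L$, which is surjective by Nakayama's lemma. Its kernel $E_1$ is projective by Schanuel's lemma, so it is a lattice. As $L$ is flat over $B$, the reduction of $E_1$ is $qF$. Hence $q^{-1}E_1$ lifts $F$.
\end{proof}

\begin{prop}\label{prop:germs}
Let $R[s]=R[s_1,\dots,s_n]$ with $n\geq0$, and let $M$ and $M'$ be admissible $\cK_{R[s]}$-modules. For $s\in B^n$, write $M_s$ and $M'_s$ for their base changes to $\cK_B$. Then the presheaf on $\Aff_U$ given by
\[
\cS(B)=\{(s,E,E'): s\in B^n,\ E\subset M_s\text{ and }E'\subset M'_s\text{ are lattices}\}
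\]
has contractible germs.
\end{prop}

\begin{proof}
We show that the stalks of $\Sing\cS_\xi$ are trivial Kan complexes. Away from $Z(I)$ they are points. So let $R'$ be a local $R$-algebra, $I\subset R'$ a proper ideal, and $\xi\in\cS(R'/I)$. Let $B$ be the localization of $\cO(\Delta^k_{R'})$ at the elements congruent to $1$ modulo $I$, and put
\[
\fa=IB\cap(t_0\cdots t_k).
\]
By closed gluing, a map $\partial\Delta^k\to\Sing\cS_\xi(R')$ is an element $(\bar s,F,F')\in\cS(B/\fa)$ that agrees with $\xi$ over $B/IB$. We must lift it to $\cS(B)$.

Lift $\bar s$ to a point of $B^n$, that is, to a homomorphism $R'[s]\to B$. The first component of $\xi$ is a surjection $R'[s]\to R'/I$; let $O$ be the localization of $R'[s]$ at the preimage of the maximal ideal. By Lemma \ref{lem:exist} and the first case of Lemma \ref{lem:lift}, the two lattices of $\xi$ lift to $O$.

An element of $B$ is a unit as soon as it is a unit modulo $I$. Therefore $R'[s]\to B$ extends to $O$. Pulling back from $O$, we obtain lattices over $B$ that agree with $F$ and $F'$ over $B/IB$. The second case of Lemma \ref{lem:lift} now shows that $F$ and $F'$ lift to $B$.
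\end{proof}

\subsection{Removing the punctures of a rational homotopy}
We keep the above notation. Let $\Xi\subset C_{R[s]}=\A^n_U\times_UC_R$ be a closed subset on which some monic vanishes. Its image in $\A^n_U$ is closed; let $\Omega$ be the complement of this image. A morphism
\[
\mu\colon C_{R[s]}\smallsetminus\Xi\longrightarrow Y
\]
determines a direct summand $M\subset\cK_{R[s]}^N$, with quotient $M'$. Since $p(0)$ is a unit, it also determines a morphism $\mu|_{u=0}\colon\Omega\to Y$.

\begin{thm}\label{thm:removal}
Suppose that:
\begin{enumerate}[label=(\alph*)]
\item $\Omega$ contains the zero section, and $\mu|_{s=0}$ is the pullback of some $P\in Y(U)$;
\item $M$ is admissible;
\item for every residue field $\kappa$ of $R$, both $M$ and $M'$ become free over $\cK_{\kappa[s]}$.
\end{enumerate}
Then $\mu|_{u=0}\colon\Omega\to\cY$ factors through $U$.
\end{thm}

The proof uses the affine Horrocks theorem: for any ring $B$, the restriction to $\aone_B$ of a vector bundle on $\PP^1_B$ is extended from $B$ \cite{Quillen}, \cite[Chapter V, \S2]{Lam}. Extending bundles to $\PP^1$ in order to apply such a theorem is a familiar device in work on torsors; see, e.g., \cite{FP}.

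\begin{proof}
By (b), $M'$ is also admissible. Let $\cS$ be the presheaf of Proposition \ref{prop:germs}, and let $\cS_0\subset\cS$ be defined by $s=0$. Both have contractible germs, the latter by the case $n=0$. By (c) and a limit argument, every integral closed subscheme of $U$ has a nonempty affine open $\Spec R_1$ such that $M$ and $M'$ are free over $\cK_{R_1[s]}$. Over $R_1$, the inclusion $\cS_0\subset\cS$ is then isomorphic to $0\times\cS_0\subset\A^n\times\cS_0$. By Proposition \ref{prop:fiberwise}, $\cS\sqcup_{\cS_0}*$ is contractible.

We next add two contractible choices to a point $(s,E,E')\in\cS(B)$, in order to obtain a point of $Y$. The first is a section $\sigma$ of the projection $\cK_B^N\to M'_s$. Such sections exist, and linear interpolation contracts the presheaf of sections. Given $\sigma$, the module $E\oplus\sigma(E')$ is a lattice in $\cK_B^N$, so it coincides with $\cA_B^N$ after inverting some monic $q$. We glue it to the trivial bundle on $\PP^1_B\smallsetminus Z(q)$. The result is a vector bundle $\cE$ on $\PP^1_B$, trivialized near $\infty$. It is independent of $q$ and compatible with base change.

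Let $\ell=\PP^1\smallsetminus\{1\}$. This is an affine line with coordinate $w=1/(1-u)$, and $w$ takes the values $0$ and $1$ at $u=\infty$ and $u=0$. The second choice is an isomorphism $\tau\colon\cE|_\ell\to\cO^N$ that agrees with the given trivialization at $u=\infty$. It exists by the affine Horrocks theorem. The presheaf of such isomorphisms is then isomorphic to
\[
B'\longmapsto\{G\in\mathrm{GL}_N(B'[w]):G(0)=1\},
\]
which is contracted by $G(w)\mapsto G(tw)$.

Let $\cT$ be the presheaf of tuples $(s,E,E',\sigma,\tau)$, and let $\cT_0\subset\cT$ be defined by $s=0$. By (E2), applied twice, $\cT\to\cS$ and $\cT_0\to\cS_0$ are local equivalences. Hence $\cT\sqcup_{\cT_0}*$ is contractible. Define
\[
\ev\colon\cT\longrightarrow Y,\qquad(s,E,E',\sigma,\tau)\longmapsto\tau(E|_{u=0}).
\]

If $s=0$, then $M_s=P\otimes_R\cK_B$ by (a). In that case $E$ extends to a subbundle $\bar E\subset\cE$ that equals $P\otimes\cO$ near $\PP^1_B\smallsetminus C_B$. The subbundle $\tau(\bar E|_\ell)$ of $\cO^N$ is a morphism $\ell_B\to Y$, with values $P$ at $w=0$ and $\tau(E|_{u=0})$ at $w=1$. So $\ev|_{\cT_0}$ is $\aone$-homotopic to the constant map $P$. It follows that $\ev\colon\cT\to\cY$ factors through $\cT\sqcup_{\cT_0}*$. As $\cY$ is local by Corollary \ref{cor:zariski}, the map $\ev\colon\cT\to\cY$ factors through $U$.

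Finally, for $s\in\Omega(B)$ the morphism $\mu$ gives a direct summand $E_s\subset\cA_B^N$. Let $\Omega^+$ be the presheaf of pairs $(s,\sigma)$, where $s\in\Omega(B)$ and $\sigma$ is a section of $\cA_B^N\to\cA_B^N/E_s$. By (E2), $\Omega^+\to\Omega$ is a local equivalence. For $(s,\sigma)\in\Omega^+(B)$, the lattices $E_s$ and $\cA_B^N/E_s$ give $\cE=\cO^N$, and we may take for $\tau$ the identity. This defines a map $\Omega^+\to\cT$ whose composite with $\ev$ is the pullback of $\mu|_{u=0}$. The theorem follows.
\end{proof}

\section{Representability results}\label{s:representability}
We now construct the spreadings needed for Nisnevich excision; this is Proposition \ref{prop:trace}. Excision is Theorem \ref{thm:excision}. The two theorems of the introduction then follow from the descent results of \cite{AHW}.

\subsection{The trace of a homotopy}
Let $U=\Spec R$ and $p$ be as in Subsection \ref{ss:lattices}, and let $J\subset R$ be an ideal. Put $D=R[x]/(p(x))$, and suppose that $W=\Spec D_g$, where $p'(x)$ is invertible in $D_g$. Let $P\in Y(R)$, and let $H\in Y(D_g[t])$ be anchored at the pullback of $P$ relative to $JD_g$.

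\begin{prop}\label{prop:trace}
There exist an open subscheme $\Omega\subset\A^d_U$, a morphism $\alpha\colon\Omega\to Y$ anchored at $P$ relative to $J$, and a $U$-morphism $\gamma\colon\aone_W\to\Omega$, such that $\gamma(0)=0$, $\alpha\circ\gamma=H$, and $\alpha\colon\Omega\to\cY$ factors through $U$.
\end{prop}

The proof requires some preparation. By Lemma \ref{lem:rescale}, $H(g^mt)$ extends for some $m$ to a summand $\bar H\in Y(D[t])$, anchored at the pullback of $P$ relative to $JD$. Choose a complement $P'$ of $P$, and let
\[
\phi\colon\bar H\longrightarrow P\otimes_RD[t],\qquad\psi\colon\bar H\longrightarrow P'\otimes_RD[t]
\]
be the two projections. Both modulo $t$ and modulo $J$, the map $\phi$ is invertible and $\psi$ is zero. In particular, there is $h\in1+tD[t]$ such that $\phi$ is invertible on $\{h\neq0\}$.

Using the basis $1,x,\dots,x^{d-1}$, we identify $\A^d_U(B)$ with $D_B=D\otimes_RB$. For $s\in D_B$, let $\bar H_s\subset D_B^N$ be the base change of $\bar H$ along $t\mapsto s$. Regard $\bar H_s$ as a projective $B$-module of rank $rd$, and let
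\[
\theta_s\colon\bar H_s\longrightarrow P\otimes_R(D_B/B)
\]
be the map induced by $\phi$. On its kernel, $\phi$ takes values in $P_B$, so we have a map
\[
\iota_s=(\phi,\ \Tr_{D_B/B}\circ\,\psi)\colon\ker\theta_s\longrightarrow P_B\oplus P'_B=B^N.
\]
Let $\Theta\subset\A^d_U$ be the open subscheme where $\theta_s$ is surjective and $\iota_s$ is injective on fibers. There the image of $\iota_s$ is a subbundle of rank $r$. We obtain a morphism $\Sigma\colon\Theta\to Y$, the \emph{trace} of $\bar H$. The next lemma shows that it is defined wherever $\phi$ degenerates on at most one sheet.

\begin{lem}\label{lem:onesheet}
Suppose that $D_B=D_1\times D_2$ as a $B$-algebra, where $D_1=B$ or $D_1=0$. Let $s\in D_B$, and write $\bar H_s=H_1\times H_2$ accordingly. If $\phi$ is invertible on $H_2$, then $s\in\Theta(B)$. Moreover,
\[
\Sigma(s)=e_\eta H_1\ \text{ if }D_1=B,\qquad\Sigma(s)=e_\eta P_B\ \text{ if }D_1=0,
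\]
for a map $\eta\colon P_B\to P'_B$ that vanishes if $\psi$ vanishes on $H_2$.
\end{lem}

\begin{proof}
Let $\phi_2$ and $\psi_2$ be the restrictions to $H_2$, and put $\eta(y)=\Tr_{D_2/B}\psi_2\phi_2^{-1}(y\otimes1)$. The map $D_2\to D_B/B$ is surjective, hence so is $\theta_s$. If $D_1=B$, then $\ker\theta_s$ consists of the pairs $(y_1,\phi_2^{-1}(\phi(y_1)\otimes1))$ with $y_1\in H_1$, and $\iota_s$ sends such a pair to $e_\eta y_1$. If $D_1=0$, then $\ker\theta_s$ consists of the elements $\phi_2^{-1}(y\otimes1)$ with $y\in P_B$, and $\iota_s$ sends such an element to $e_\eta y$.
\end{proof}

The element $u-x$ of $D\otimes_R\cA_R$ divides $p(u)$, so it is a unit. Put
\[
\rho=p(u)\Bigl(\frac{p'(x)}{u-x}\Bigr)^{d+1}\in D\otimes_R\cA_R.
\]
This function is chosen to be small on all sheets but one near the punctures of $C_R$, even where the sheets come together.

\begin{lem}\label{lem:valuation}
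Let $F$ be an algebraically closed field with a valuation $|\cdot|$, of any rank. Let $\cA_R\to F$ be a homomorphism with $|R|\leq1$ and $|v|>1$. Let $x_1,\dots,x_d\in F$ be the roots of $p$, with multiplicities, and let $\rho_i$ be the value of $\rho$ at $x=x_i$. Then $|\rho_i|<1$ for all but at most one index $i$.
\end{lem}

\begin{proof}
We have $|x_i|\leq1$ for all $i$, and $|p(u)|\neq1$. If $|p(u)|>1$, then $|u|>1$ and $|\rho_i|\leq|u|^{-1}$ for all $i$. If $|p(u)|<1$, number the roots so that $|u-x_1|$ is minimal. For $i\geq2$ we then have
\[
|p'(x_i)|\leq|x_i-x_1|\leq|u-x_i|,
\]
and so $|\rho_i|\leq|p(u)|<1$.
\end{proof}

Equal roots give equal values of $\rho$. Hence an exceptional index, if there is one, belongs to a simple root.

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Let $R[s]$ be the coordinate ring of $\A^d_U$, and write $s$ also for the tautological element of $D_{R[s]}$. Let $\Xi\subset C_{R[s]}$ be the closed subset where $s\rho\notin\Theta$, and put $\mu=\Sigma(s\rho)$ on its complement.

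\emph{Step 1: some monic vanishes on $\Xi$.} It suffices to show that $v$ is integral over $R[s]$ on each irreducible component of $\Xi$. If it is not, then an algebraic closure $F$ of the function field of that component has a valuation with $|R[s]|\leq1$ and $|v|>1$. At each root $x_i$, the values of $s$ and of the coefficients of $h$ have absolute value at most $1$. Since $h(0)=1$, the element $h(s\rho)$ is nonzero at $x_i$ whenever $|\rho_i|<1$. By Lemmas \ref{lem:valuation} and \ref{lem:onesheet}, we get $s\rho\in\Theta(F)$, a contradiction.

\emph{Step 2: the spreading.} Let $\Omega$ be the complement of the image of $\Xi$, and put $\alpha=\mu|_{u=0}$. Lemma \ref{lem:onesheet} with $D_1=0$ shows that $\mu$ is defined and equal to $P$ where $s=0$, and also over $R/J$. Hence $\alpha$ is anchored at $P$, and hypothesis (a) of Theorem \ref{thm:removal} holds.

Since $p'(x)$ is invertible in $D_g$, we have $D\otimes_RD_g=D_g\times D_2$, where the first projection is the multiplication map. The first component of $\rho|_{u=0}$ is
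\[
\epsilon=p(0)\bigl(-p'(x)/x\bigr)^{d+1}\in D_g^\times.
\]
Define $\gamma(t)=(\epsilon^{-1}g^{-m}t,\,0)$. The second component of $\gamma(t)\rho$ is zero for all $u$. By Lemma \ref{lem:onesheet}, $\gamma$ lands in $\Omega$, and $\alpha(\gamma(t))=\bar H(g^{-m}t)=H(t)$.

It remains to verify hypotheses (b) and (c) of Theorem \ref{thm:removal}. For (b), note that $M$ is isomorphic to the kernel of $\theta_{s\rho}$ over $\cK_{R[s]}$. This map is surjective over $\cK_{R[s]}$, and its source and target come from finitely generated projective $\cA_{R[s]}$-modules. So $M$ is admissible.

\emph{Step 3: hypothesis (c).} Let $\kappa$ be a residue field of $R$, and put $\varpi=1/v$. The localization of $\kappa[s][v]$ at the monics is $\kappa[s,\varpi]_{1+(\varpi)}[1/\varpi]$. Its map to $\kappa[s]((\varpi))$ is faithfully flat and has dense image. The same is therefore true of
\[
\cK_{\kappa[s]}\longrightarrow\hat\cK=\cA_{\kappa[s]}\otimes_{\kappa[s][v]}\kappa[s]((\varpi))=\prod_zF_z\langle s\rangle.
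\]
Here $z$ runs over the poles of $v$ on $\PP^1_\kappa$, the field $F_z$ is the completion of $\kappa(u)$ at $z$, and $F_z\langle s\rangle$ is the Tate algebra in $d$ variables. Over a Banach algebra, a tuple close enough to a basis is again a basis. By density and faithful flatness, it thus suffices to show that $M$ and $M'$ are free over each $F_z\langle s\rangle$.

Lemma \ref{lem:valuation}, applied to an algebraic closure of $F_z$, gives a decomposition $D\otimes_RF_z=D_1\times D_2$ in which $D_1$ is $F_z$ or $0$, and $\rho$ is topologically nilpotent in $D_2$. The element $s$ and the coefficients of $h$ are integral over $\kappa[s]$, hence power-bounded in $D_2\langle s\rangle$. So $h(s\rho)-1$ is topologically nilpotent there, and $h(s\rho)$ is a unit. By Lemma \ref{lem:onesheet}, the base change of $M$ to $F_z\langle s\rangle$ is obtained by applying some $e_\eta$ to a base change of a direct summand of $F_z[t]^N$. Since $F_z[t]$ is a principal ideal domain, both this summand and its quotient are free.

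Theorem \ref{thm:removal} now shows that $\alpha\colon\Omega\to\cY$ factors through $U$.
\end{proof}

\subsection{Nisnevich excision}\label{ss:nisnevich}
From now on, rings are arbitrary.

\begin{thm}\label{thm:excision}
Let $A$ be a ring, $f\in A$, and $B$ an \'etale $A$-algebra such that $A/f\to B/f$ is an isomorphism. Then the square
\[
\xymatrix{
\cY(A)\ar[r]\ar[d] & \cY(B)\ar[d]\\
\cY(A_f)\ar[r] & \cY(B_f)
}
\]
is homotopy Cartesian.
\end{thm}

\begin{proof}
The given square of rings is a filtered colimit of such squares of finitely generated rings, and $\cY$ commutes with filtered colimits. We may therefore assume that we have a square $Q$ as in Section \ref{s:excision}. By Corollary \ref{cor:zariski}, $\cY\to\cY^Q$ is a map of Zariski-local simplicial presheaves on $\Aff_X$. So it suffices to show that each point of $X$ has a neighborhood on all of whose affine open subschemes this map is a weak equivalence. This is clear for points of $U$.

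Consider a point of $Z(f)$. By the local structure of \'etale morphisms, after shrinking $X$ around this point, we find an open subscheme
\[
V'=\Spec\,(A[x]/(p_0))_g\subset V
\]
that contains the preimage of $Z(f)$. Here $p_0$ is a monic polynomial of degree $d\geq1$, and $p_0'(x)$ is invertible on $V'$. As $V=V'\cup W$, Zariski descent allows us to replace $V$ by $V'$. Shrinking $X$ once more, we may assume that $f^dp_0(1/f)\in1+fA$ is a unit. Over $R=A_f$, the polynomial $p(u)=p_0(u+1/f)$ then has invertible constant term, so $W\to U$ has the form considered in Proposition \ref{prop:trace}.

This form is preserved by base change to affine open subschemes of $X$ and by taking the product with $\Delta^k$. By Propositions \ref{prop:trace} and \ref{prop:spreading}(ii), all gluing data on the resulting squares are effective. We conclude by Lemma \ref{lem:effective}.
\end{proof}

\subsection{Grassmannians and vector bundles}\label{ss:main}
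Let $S$ be quasi-compact and quasi-separated, and let $\Sm_S$ be the category of finitely presented smooth $S$-schemes.

\begin{thm}\label{thm:naive}
Let $r\geq0$ be an integer and $r\leq N\leq\infty$. The simplicial presheaf $R_{\Zar}\Sing\Gr_{r,N}$ on $\Sm_S$ is Nisnevich-local and $\aone$-invariant. For affine $X\in\Sm_S$, the map
\[
\Sing\Gr_{r,N}(X)\longrightarrow R_{\Zar}\Sing\Gr_{r,N}(X)
\]
is a weak equivalence of Kan complexes. In particular, $\Hom(X,\Gr_{r,N})\to[X,\Gr_{r,N}]_{\aone}$ is surjective, and two morphisms have the same image if and only if they are the restrictions at $0$ and $1$ of a morphism $X\times\aone\to\Gr_{r,N}$.
\end{thm}

\begin{proof}
There is nothing to prove if $r=0$ or $r=N$. Otherwise, $\Sing\Gr_{r,N}$ takes affine schemes to Kan complexes by Proposition \ref{prop:kan}, and it satisfies affine Nisnevich excision by Theorem \ref{thm:excision}. Both properties pass to filtered colimits, which covers non-Noetherian rings and the case $N=\infty$.

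By \cite[Theorem 3.3.4]{AHW}, if a simplicial presheaf $\cF$ on $\Sm_S$ satisfies affine Nisnevich excision, then $R_{\Zar}\cF$ is Nisnevich-local and agrees with $\cF$ on affine schemes. By \cite[Lemma 5.1.2]{AHW}, a Zariski-local simplicial presheaf that is $\aone$-invariant on affine schemes is $\aone$-invariant. This proves the first two assertions. It follows that $[X,\Gr_{r,N}]_{\aone}=\pi_0\Sing\Gr_{r,N}(X)$, and the last assertion is a consequence of the Kan condition.
\end{proof}

\begin{thm}\label{thm:bundles}
Let $X\in\Sm_S$ be affine and $r\geq0$. Concordance is an equivalence relation on $\Vect_r(X)$, and pulling back the tautological bundle induces a bijection
\[
[X,\Gr_r]_{\aone}\cong\Vect_r(X)/{\sim}.
\]
\end{thm}

\begin{proof}
Write $X=\Spec A$. The set $\Gr_r(A)$ surjects onto $\Vect_r(X)$, and onto $[X,\Gr_r]_{\aone}$ by Theorem \ref{thm:naive}. It suffices to show that $P_0,P_1\in\Gr_r(A)$ are concordant if and only if they have the same class in $[X,\Gr_r]_{\aone}$. If they have the same class, they are concordant by Theorem \ref{thm:naive}.

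Conversely, a concordance can be realized as a summand of some $A[t]^N$, so we may assume that $P_0,P_1\subset A^N$ are isomorphic, say by $\chi\colon P_0\to P_1$. The map $y\mapsto((1-t)y,\,t\chi(y))$ embeds $P_0[t]$ as a summand of $A[t]^{2N}$. This is a homotopy from $P_0\oplus0$ to $0\oplus P_1$. In the same way, $P_1\oplus0$ is homotopic to $0\oplus P_1$.
\end{proof}

\begin{cor}\label{cor:criterion}
For affine $X\in\Sm_S$, the canonical map $\Vect_r(X)\to[X,\Gr_r]_{\aone}$ is surjective. It is bijective if and only if every rank $r$ bundle on $X\times\aone$ has isomorphic restrictions at $0$ and $1$. In particular, it is bijective if every rank $r$ bundle on $X\times\aone$ is extended from $X$.\qed
\end{cor}

\begin{ex}
The last condition holds for every regular affine scheme of dimension at most $2$ \cite[Chapter V, \S3]{Lam}, and in dimension $3$ according to a recent preprint of Y.~Li \cite{Li}. For these schemes the corollary gives $\Vect_r(X)\cong[X,\Gr_r]_{\aone}$, whatever the ramification. To obtain this from \cite[Theorem 5.2.3]{AHW}, one would need the Bass--Quillen conjecture for smooth affine $X$-schemes of every dimension.
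\end{ex}

\begin{ex}
Let $\kappa$ be a field and $S=X=\Spec\kappa[x^2,x^3]$. Then $\Vect_1(X)\cong\kappa$. The substitution $x\mapsto tx$ shows that every bundle on $X$ is concordant to a trivial one, so $[X,\Gr_1]_{\aone}$ is a point. Thus concordance cannot be replaced by isomorphism in Theorem \ref{thmintro:main}.
\end{ex}

\end{document}
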